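\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}[lemma]{Fact}
\newtheorem{corollary}[lemma]{Corollary}
\newcommand{\thmtitle}{}
\newtheorem*{innernamed}{\thmtitle}
\newenvironment{named}[1]{\renewcommand{\thmtitle}{#1}\begin{innernamed}}{\end{innernamed}}

\newcommand{\oo}{^\circ}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\begin{document}

\title{Finite subgroups of connected groups of finite Morley rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the theorems of Jordan and of Brauer--Feit for connected groups
of finite Morley rank, with constants that depend on the rank and not on
the group. A finite subgroup has a normal subgroup inside a torus, of
index bounded by the rank and by the part of its order supported on the
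primes at which there is unipotent torsion. No case of the Algebraicity
Conjecture is assumed.
\end{abstract}

\maketitle

\section*{Introduction}

Morley rank is an abstract dimension, which for algebraic groups over
algebraically closed fields agrees with the Zariski dimension. According
to the Algebraicity Conjecture of Cherlin and Zilber, there are no
infinite simple groups of finite Morley rank besides the algebraic ones.
While that conjecture is open, one tests it by asking which theorems on
linear groups can be recovered from the rank alone.

One of the oldest such theorems is Jordan's \cite{Jo78}: a finite subgroup
of $\mathrm{GL}_n(\mathbb C)$ has an abelian normal subgroup whose index
is bounded in terms of $n$. Brauer and Feit \cite{BF66} showed that this
persists in characteristic $p$ if the bound may also depend on the order
of a Sylow $p$-subgroup, and Larsen and Pink \cite{LP11} found the finer
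structure. Nonlinear algebraic groups were treated by Meng and Zhang
\cite{MZ18} and by Hu \cite{Hu20}.

In finite Morley rank, Hrushovski and Wagner \cite{HW08} generalized the
counting inequalities of Larsen and Pink. The closest result to ours is
due to Borovik \cite{Bo20}. He proved a theorem of Larsen--Pink type, with
constants depending only on the rank, for finite groups acting on
connected elementary abelian $p$-groups, by reduction to linear groups. He
also suggested that theorems of Jordan type should have a general
model-theoretic explanation. This leads to the following question.

\begin{named}{Problem}
Do the theorems of Jordan and Brauer--Feit hold in every connected group
of finite Morley rank, with the rank in place of the degree?
\end{named}

We have not seen this recorded as a formal conjecture, but we know of no
published proof even for one arbitrary simple group. Such a group need not
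come with a linear representation, or even with a characteristic. We show
that the answer is yes.

A {\em $p$-unipotent} group is a definable connected nilpotent $p$-group
of bounded exponent. For a set of primes $\pi$, a group has {\em
$\pi^\perp$ type} if its $p$-unipotent subgroups are trivial for all
$p\in\pi$. A {\em $\pi$-torus} is a divisible abelian $\pi$-group, and
once $\pi$ is fixed we call a subgroup {\em toral} if it lies in a
$\pi$-torus. We write $k_\pi$ and $k_{\pi'}$ for the part of an integer
$k$ supported on $\pi$ and on its complement.

Our substitute for diagonalization comes from Burdges and Cherlin
\cite{BC09}. By covering a group generically with conjugates of a coset,
they showed that in a connected group of $\pi^\perp$ type each
$\pi$-element is toral. Thus the connected centralizer of a $\pi$-element
contains both that element and a maximal $\pi$-torus, which makes
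induction on the rank possible. What is lost at each step is measured by
the {\em Weyl group}
$$W_\pi(G)=N(T)/C(T),\qquad T\hbox{ a maximal $\pi$-torus of $G$}.$$

\medskip

The first two sections bound this loss. It is not enough that the Weyl
group acts faithfully on a torus, since an abelian group of Morley rank
one can have definable automorphisms of large prime order.

\begin{named}{Theorem 1}
Let $G$ be a connected group of Morley rank at most $n$ and of $p^\perp$
type. Then the $p$-elements of $W_p(G)$ have order at most $p^n$, and
$|W_p(G)|_p\le p^{n^2(n+1)}$.
\end{named}

\begin{named}{Theorem 2}
Let $G$ be a connected group of Morley rank at most $n$ and of $p^\perp$
type. If $p$ divides $|W_p(G)|$, then $p\le n+1$.
\end{named}

The third section passes from normalizers to the whole of a finite
subgroup. Here the generic covering by cosets gives way to an exact one.

\begin{named}{Theorem 3}
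There is a function $f$ with the following property. Let $G$ be a
connected group of Morley rank at most $n$ and of $\pi^\perp$ type, and
$F$ a finite subgroup with $|F|_{\pi'}\le s$. Suppose that for each
nontrivial toral $A\le F$, the group $N_F(A)$ has a toral subgroup of
index at most $m$. Then $F$ has a toral subgroup of index at most
$f(n,s,m)$.
\end{named}

Together these give the main result.

\begin{named}{Theorem 4}
There is a function $J$ with the following property. Let $G$ be a
connected group of Morley rank at most $n$ and of $\pi^\perp$ type, and
$F$ a finite subgroup with $|F|_{\pi'}\le s$. Then $F$ has a normal
subgroup of index at most $J(n,s)$ which lies in a $\pi$-torus of $G$.
\end{named}

This applies to every finite subgroup of every connected group of finite
Morley rank, as one may take for $\pi$ the set of all primes at which $G$
has no nontrivial unipotent subgroup. The case $s=1$ is Jordan's theorem.

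\begin{named}{Corollary}
In a connected group of Morley rank $n$ with no nontrivial $p$-unipotent
subgroup for any prime $p$, each finite subgroup has an abelian normal
subgroup of index at most $J(n,1)$.
\end{named}

We do not use the classification of the finite simple groups. Quoted
results are stated where they are first needed, and \cite{BN} is our
reference for the elementary theory. We write $d(X)$ for the definable
hull of $X$.

\section{Orders in the Weyl group}

We first deal with one prime at a time.

\begin{named}{Theorem 1}
Let $G$ be a connected group of Morley rank at most $n$ and of $p^\perp$
type. Then the $p$-elements of $W_p(G)$ have order at most $p^n$, and
$|W_p(G)|_p\le p^{n^2(n+1)}$.
\end{named}

The idea is that the $p$-th power of a $p$-element of the Weyl group
already occurs in the Weyl group of a proper centralizer. We need two
facts about tori.

\begin{fact}[{\cite{Ch05}; \cite[Theorem 1]{AB08};
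\cite[Theorem 6.16]{BN}}]\label{tori}
Let $G$ be a connected group of finite Morley rank. Its maximal $\pi$-tori
are conjugate, and its $p$-tori have finite Pr\"ufer rank. The centralizer
of any $\pi$-torus is connected. If $T$ is a maximal $\pi$-torus, then
$N(T)$ is definable and $N\oo(T)=C(T)$.
\end{fact}

The sources speak of decent tori, that is, definable hulls of divisible
abelian torsion groups. The maximal $\pi$-tori are the $\pi$-torsion
subgroups of the maximal decent tori. In particular $W_\pi(G)$ is a finite
group, well defined up to isomorphism.

\begin{fact}[{\cite[Theorem 3 and its corollary, Theorem 4]{BC09}}]
\label{torality}
Let $G$ be a group of finite Morley rank and of $\pi^\perp$ type.
\begin{enumerate}
\item If $G$ is connected, then each $\pi$-element $x$ of $G$ lies in
every maximal $\pi$-torus of $C(x)$.
\item For $p\in\pi$, the maximal solvable $p$-subgroups of $G$ are
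conjugate.
\end{enumerate}
\end{fact}

Part (1) will mostly be used in the following form, for $G$ connected.
\begin{equation}
\hbox{A $\pi$-element centralizing a maximal $\pi$-torus belongs to it.}
\tag{$\dagger$}
\end{equation}
In part (2), each maximal solvable $p$-subgroup is a finite extension of a
normal $p$-torus \cite[Corollary 6.20]{BN}, and by conjugacy this
$p$-torus is maximal in $G$. So every $p$-element of $G$ normalizes a
maximal $p$-torus.

Two further remarks will be used freely. A divisible subgroup of a
definable group lies in its connected component. A $\pi$-element of a
definable quotient lifts to a $\pi$-element \cite[Ex.~11, p.~93]{BN}.

\begin{lemma}\label{center}
Let $G$ be a connected group of finite Morley rank and of $\pi^\perp$
type, $T$ a maximal $\pi$-torus, $Z=Z(G)$, and $\bar G=G/Z$.
\begin{enumerate}
\item $\bar G$ has $\pi^\perp$ type.
\item $\bar T$ is a maximal $\pi$-torus of $\bar G$.
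\item $W_\pi(\bar G)\cong W_\pi(G)$.
\item A $\pi$-subgroup of $G$ with toral image in $\bar G$ is toral.
\item Either $\rk\bar G<\rk G$ or $Z(\bar G)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
{\em Ad 1.} Let $\bar U\le\bar G$ be $p$-unipotent, with $p\in\pi$. The
connected component of its preimage is nilpotent and maps onto $\bar U$.
It is a product of a divisible group and of $q$-unipotent groups for
finitely many primes $q$ \cite[Corollary 6.12]{BN}. The factor with $q=p$
is trivial, and the other factors have trivial image in $\bar U$. So
$\bar U=1$.

{\em Ad 2.} Take an element of a $\pi$-torus containing $\bar T$, and lift
it to a $\pi$-element $x$, of order $k$ say. Then $[T,x]\le Z$, so for
$t\in T$ we have $[t^k,x]=[t,x^k]=1$. As $T$ is divisible, $x$ centralizes
$T$, and $x\in T$ by $(\dagger)$.

{\em Ad 3.} By $(\dagger)$, $T$ is the set of $\pi$-elements of $TZ$.
Hence $N(\bar T)=N(T)/Z$. Taking connected components and using Fact
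\ref{tori}, we get $C(\bar T)=C(T)/Z$.

{\em Ad 4.} By (2) and Fact \ref{tori}, a conjugate of the subgroup lies
in $TZ$, and therefore in $T$.

{\em Ad 5.} If $Z$ is finite, then $\bar G$ is centerless
\cite[Lemma 6.1]{BN}.
\end{proof}

The next lemma is a norm argument of the kind used for Steinberg's theorem
on components of centralizers; compare \cite{De09}.

\begin{lemma}\label{norm}
Let $G$ be a connected group of finite Morley rank and of $p^\perp$ type,
and let $x,b$ be commuting $p$-elements with $b^p=1$. Then $b$ normalizes
a maximal $p$-torus $S$ of $G$ containing $x$, and $x^p\in C\oo(b)$.
\end{lemma}

\begin{proof}
As $b\in C(x)$, it normalizes a maximal $p$-torus $S$ of $C(x)$. By Fact
\ref{torality} we have $x\in S$. Any $p$-torus containing $S$ then
centralizes $x$, so $S$ is maximal in $G$.

The map $u\mapsto u\,u^b\cdots u^{b^{p-1}}$ is an endomorphism of $S$. Its
image is divisible and is centralized by $b$, so it lies in $C\oo(b)$.
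This image contains $x^p$.
\end{proof}

\begin{proof}[Proof of Theorem 1]
Let $T$ be a maximal $p$-torus and $W=W_p(G)$. We prove the first
statement by induction on $n$, the case $n=0$ being trivial. By Lemma
\ref{center} we may assume that $Z(G)=1$.

Let $w\in W$ be a nontrivial $p$-element, represented by a $p$-element
$x\in N(T)$. Then $T\ne1$, and $x$ acts on the finite $p$-group
$\Omega_1(T)$, so it centralizes some $b\in T$ of order $p$. The group
$H=C\oo(b)$ has rank less than $n$ and contains the connected group
$C(T)$. Thus $W_p(H)=N_H(T)/C(T)$ is a subgroup of $W$. It contains $w^p$
by Lemma \ref{norm}. So $w^p$ has order at most $p^{n-1}$, as required.

For the second statement, we claim that
\begin{equation}
\hbox{each abelian subgroup $B$ of $W$ is generated by $n$ elements.}
\tag{$*$}
\end{equation}
The group $B$ acts faithfully, by definable automorphisms, on the
divisible abelian group $D=d(T)$, which we write additively. Take a
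maximal chain $0=D_0<\dots<D_l=D$ of definable connected $B$-invariant
subgroups. Then $l\le n$.

On a factor $V=D_i/D_{i-1}$, each element of $\Z[B]$ has a definable
connected $B$-invariant image, and so is zero or surjective. Hence the
image of $\Z[B]$ in $\operatorname{End}(V)$ is an integral domain, and $B$
acts on $V$ through a cyclic group.

Suppose that $e\in B$, of order $k$, acts trivially on all factors. Then
$(e-1)^l=0$ and $e^k-1=0$ on $D$. The polynomials $(X-1)^l$ and $X^k-1$
have greatest common divisor $X-1$ over $\Q$, so a nonzero integer
multiple of $e-1$ vanishes on $D$. As $D$ is divisible, $e=1$. Thus $B$
embeds in a product of $l$ cyclic groups, and $(*)$ follows.

Now let $P$ be a Sylow $p$-subgroup of $W$, and $B$ a maximal abelian
normal subgroup of $P$. By $(*)$ and the first statement,
$|B|\le p^{n^2}$. Since $C_P(B)=B$, we have
$|P:B|\le|\operatorname{Aut}B|\le|B|^n$, and the bound follows.
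\end{proof}

\section{Prime divisors}

We now show that large primes cannot occur.

\begin{named}{Theorem 2}
Let $G$ be a connected group of Morley rank at most $n$ and of $p^\perp$
type. If $p$ divides $|W_p(G)|$, then $p\le n+1$.
\end{named}

The form in which we will apply Theorems 1 and 2 is the following. Put
$$\omega(n)=\prod_{p\le n+1}p^{n^2(n+1)}.$$

\begin{corollary}\label{index}
Let $G$ be a connected group of Morley rank at most $n$ and of $\pi^\perp$
type, and $A$ a finite toral subgroup. Then $N(A)/C\oo(A)$ is finite, and
$|N(A):C\oo(A)|_\pi\le\omega(n)$.
\end{corollary}

\begin{proof}
Let $T$ be a maximal $\pi$-torus containing $A$. Then
$T\le C(T)\le C\oo(A)$, and a Frattini argument gives
$N(A)=C\oo(A)\,(N(A)\cap N(T))$. So $N(A)/C\oo(A)$ is a section of
$W_\pi(G)$.

For $p\in\pi$, the $p$-torsion subgroup $T_p$ of $T$ is a maximal
$p$-torus of $G$, and restriction gives a homomorphism
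$W_\pi(G)\to W_p(G)$. A $p$-element of the kernel lifts to a $p$-element
centralizing $T_p$, which lies in $T_p$ by $(\dagger)$. So the kernel has
order prime to $p$, and Theorems 1 and 2 apply.
\end{proof}

To prove Theorem 2 we will make the affine group of $\F_p$ act on a torus.
That forces the rank up, for a reason which also appears in \cite{Bo20}:
the enveloping ring contains many orthogonal elements.

\begin{lemma}\label{affine}
Let $D$ be a nontrivial divisible abelian group of finite Morley rank, and
$\lambda$ a primitive root modulo $p$. Suppose that $w,y$ are definable
automorphisms of $D$ with
$$1+w+\dots+w^{p-1}=0,\qquad y^{p-1}=1,\qquad y^{-1}wy=w^\lambda.$$
Then $\rk D\ge p-1$.
\end{lemma}

\begin{proof}
Let $\zeta$ be a primitive $p$-th root of unity. The ring $\Lambda$
defined by these relations is the skew group ring of
$\operatorname{Gal}(\Q(\zeta)/\Q)$ over $\Z[\zeta]$. It acts on $D$ by
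definable endomorphisms, and by Galois theory
$$\Lambda\otimes\Q\cong\operatorname{End}_\Q(\Q(\zeta))\cong M_{p-1}(\Q).$$
Choose matrix units $e_{ij}$ and an integer $k>0$ with
$f_{ij}=ke_{ij}\in\Lambda$ for all $i,j$. If some $f_{jj}$ annihilated
$D$, then so would $\sum_i f_{ij}f_{jj}f_{ji}=k^3$, which is impossible.

So the definable connected groups $f_{jj}D$ are nontrivial. Put
$D_j=\sum_{i\le j}f_{ii}D$. Then $f_{jj}$ annihilates $D_{j-1}$, while it
maps $f_{jj}D$ onto $kf_{jj}D=f_{jj}D$. Hence $0<D_1<\dots<D_{p-1}$, and
the rank increases at each step.
\end{proof}

In the proof below, the device of letting two commuting elements act on
each other's tori is taken from the proof of \cite[Theorem 5]{BC09}. There
it produces a smaller prime in the Weyl group. Here we extract a copy of
$\mathrm{SL}_2(\F_p)$ from it.

\begin{proof}[Proof of Theorem 2]
We use induction on $n$. By Lemma \ref{center} we may assume that
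$Z(G)=1$. The connected centralizers of nontrivial elements then have
smaller rank, so we may also assume that
\begin{equation}
\hbox{$p$ does not divide $|W_p(C\oo(b))|$, for any $p$-element $b\ne1$.}
\tag{1}
\end{equation}

Consider any maximal $p$-torus $S$ of $G$, and a $p$-element
$a\in N(S)\setminus S$ with $a^p\in S$. We claim that
\begin{equation}
a\notin C\oo(b)\quad\hbox{for all }b\in S\setminus\{1\}.\tag{2}
\end{equation}
Otherwise $a$ represents a $p$-element of $W_p(C\oo(b))$. By (1) it
centralizes $S$, and this contradicts $(\dagger)$.

If $C_S(a)$ were infinite, it would contain a nontrivial $p$-torus $U$. As
$C(U)$ is connected, we would have $a\in C\oo(b)$ for $b\in U$, against
(2). So $C_S(a)$ is finite. The endomorphism $u\mapsto[a,u]$ of $S$
therefore has finite kernel, and is onto, as the Pr\"ufer rank is finite.
The endomorphism $u\mapsto u\,u^a\cdots u^{a^{p-1}}$ has a divisible image
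inside $C_S(a)$, and so is trivial. Thus
\begin{equation}
a^S=aS,\qquad 1+a+\dots+a^{p-1}=0\hbox{ on }S,\qquad
C_S(a)\le\Omega_1(S).\tag{3}
\end{equation}

Now fix a maximal $p$-torus $T$, and an element $w$ of order $p$ in
$W=N(T)/C(T)$. Represent $w$ by a $p$-element $x$. Then $x\notin T$, and
$x^p\in T$ by $(\dagger)$. Choose $b\in C_T(x)$ of order $p$, and put
$H=C\oo(b)$. By (2) we have $x\notin H$.

By Lemma \ref{norm}, $b$ normalizes a maximal $p$-torus $S$ containing
$x$. If $b$ were in $S$, we would have $x\in S\le H$. So $b\notin S$, and
(3) applies both to $x$ acting on $T$ and to $b$ acting on $S$. In
particular $x\in C_S(b)$ has order $p$, and $E=\gen{x,b}$ is elementary
abelian of order $p^2$. Also by (3), there are $t\in T$ and $u\in S$ with
$$x^t=xb,\quad b^t=b,\qquad\qquad x^u=x,\quad b^u=bx.$$
These two elements normalize $E$, and generate $\mathrm{SL}_2(\F_p)$ on
it. Let $\lambda$ be a primitive root modulo $p$, and $\mu$ its inverse
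modulo $p$. Then there is $g\in G$ with $x^g=x^\lambda$ and $b^g=b^\mu$.

We transfer this element to the Weyl group, showing that
\begin{equation}
\hbox{some $y\in W$ of order prime to $p$ has $w^y=w^\lambda$ and
$b^y=b^\mu$.}\tag{4}
\end{equation}
Both $g$ and $x$ normalize $H$, and $T$ is a maximal $p$-torus of $H$. So
$gh\in N(T)$ for some $h\in H$. Let $y_0$ be the image of $gh$ in $W$, and
let $W_H=N_H(T)/C(T)$. Then $w$ and $y_0$ normalize $W_H$, and
$$w^{y_0}\in w^\lambda W_H,\qquad b^{y_0}=b^\mu.$$
By (1), $\gen w$ is a Sylow $p$-subgroup of $W_H\gen w$, a group which
$y_0$ normalizes. Hence some $y\in y_0W_H$ normalizes $\gen w$. As
$W_H\cap\gen w=1$ and $W_H$ fixes $b$, we have $w^y=w^\lambda$ and
$b^y=b^\mu$. These equations remain true if $y$ is replaced by $y^p$, and
(4) follows.

The element $z=y^{p-1}$ has order prime to $p$, and centralizes $w$, $y$
and $b$. The group $U=C_T(z)$ is the image of $T$ under the norm map of
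$\gen z$, so it is a $p$-torus. It is invariant under $w$ and $y$, and it
is nontrivial because $b\in U$. On $U$ we have $y^{p-1}=1$, and
$1+w+\dots+w^{p-1}=0$ by (3). These identities pass to $d(U)$. Lemma
\ref{affine} now gives $n\ge\rk d(U)\ge p-1$.
\end{proof}

\section{Coset counting}

In this section the ambient group plays only a small part.

\begin{named}{Theorem 3}
There is a function $f$ with the following property. Let $G$ be a
connected group of Morley rank at most $n$ and of $\pi^\perp$ type, and
$F$ a finite subgroup with $|F|_{\pi'}\le s$. Suppose that for each
nontrivial toral $A\le F$, the group $N_F(A)$ has a toral subgroup of
index at most $m$. Then $F$ has a toral subgroup of index at most
$f(n,s,m)$.
\end{named}

The plan is to sort the elements with large centralizer into cosets of
large toral subgroups, and then to compare terms in the class equation.
This is the plan of Jordan's original proof, for which see Breuillard
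\cite{Br23}. What we have to supply is a replacement for eigenspaces, and
a way to handle the primes outside $\pi$.

For a toral subgroup $A$ of $F$, put $\rho(A)=\rk C\oo(A)$, and let
$A^\sharp$ be the group of $\pi$-elements of $F\cap Z(C\oo(A))$. These
definitions are compatible with conjugation in $F$.

\begin{lemma}\label{sharp}
Let $G$ be a connected group of finite Morley rank and of $\pi^\perp$
type, $F$ a finite subgroup, and $A'\le A$ toral subgroups of $F$.
\begin{enumerate}
\item $A^\sharp$ is toral and contains $A$.
\item $\rho(A')\ge\rho(A)$, and if equality holds then
$(A')^\sharp=A^\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
A $\pi$-torus containing $A$ lies in $C\oo(A)$, so $A\le A^\sharp$. By
$(\dagger)$, applied in $C\oo(A)$, the group $A^\sharp$ lies in a maximal
$\pi$-torus of $C\oo(A)$. For (2), the connected groups
$C\oo(A)\le C\oo(A')$ coincide if their ranks do.
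\end{proof}

\begin{proof}[Proof of Theorem 3]
Fix $n,s,m$, and suppose that for each $k$ there are $G_k,\pi_k,F_k$
satisfying the hypotheses, such that $F_k$ has no toral subgroup of index
at most $k$. Let $F$ be a nonprincipal ultraproduct of the finite groups
$F_k$. We take no ultraproduct of the $G_k$.

A subset of $F$ is {\em internal} if it is an ultraproduct of subsets of
the $F_k$. Its size is then a nonstandard integer, and {\em finite} will
mean of standard size. All subgroups considered below are internal. The
notions of toral subgroup, $\pi$-part and $\pi'$-part, and the operations
$\rho$ and $\sharp$, are defined coordinatewise. Lemma \ref{sharp} remains
valid, with $\rho$ taking values in $\{0,\dots,n\}$. An internal
integer-valued function on a nonempty internal subset of $F$ attains its
maximum, so if all its values are standard it has a standard bound.

Call a subgroup {\em virtually toral} if it has a toral subgroup of finite
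index. By construction $F$ is not virtually toral. Among the subgroups
which are not, choose $L$ so that the $\pi'$-part $Z$ of its center is as
large as possible. This makes sense since $|Z|\le s$. Note that $L$ is
infinite. From now on all subgroups, centralizers and normalizers are
taken in $L$, and $A^\sharp$ is replaced by $A^\sharp\cap L$.

Let $x\in L\setminus Z$. Suppose that the $\pi$-part of $x$ is nontrivial.
By Fact \ref{torality} it generates, coordinatewise, a toral subgroup.
This is normalized by $C(x)$, so $C(x)$ is virtually toral by hypothesis.
If instead $x$ is a $\pi'$-element, then the $\pi'$-part of the center of
$C(x)$ contains $Z$ and $x$, and $C(x)$ is virtually toral by the choice
of $L$. The least index of a toral subgroup in $C(x)$ is an internal
function of $x$. So after increasing $m$ we have:
\begin{equation}
\hbox{for $x\in L\setminus Z$, there is a toral subgroup $B_x$ of index at
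most $m$ in $C(x)$.}\tag{1}
\end{equation}
This applies in particular to the nontrivial elements of toral subgroups.

Call an infinite toral subgroup $B$ {\em full} if it has finite index in
$C(z)$ for each $z\in B\setminus\{1\}$. We claim that for each infinite
toral subgroup $A$ there is a full subgroup $B$ with
\begin{equation}
|A:A\cap B|\le m,\qquad |C(z):B|\le m^2\quad\hbox{for all }
z\in B\setminus\{1\}.\tag{2}
\end{equation}
Choose $y\in A\setminus\{1\}$ with $|C(y)|$ maximal, and put $B=B_y$. As
$A\le C(y)$, the first inequality holds. Let $z\in B\setminus\{1\}$. Since
$A\cap B\le C(z)$, the group $A\cap B\cap B_z$ has index at most $m^2$ in
$A$, and so contains an element $y'\ne1$. Then $B_z\le C(y')$, and
$$|C(z)|\le m|B_z|\le m|C(y')|\le m|C(y)|\le m^2|B|.$$
This proves (2).

As usual, two subgroups are {\em commensurable} if their intersection has
finite index in each. Two full subgroups with a common element $z\ne1$ are
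commensurable, as both have finite index in $C(z)$.

A toral subgroup $B'$ commensurable with a full subgroup $B$ is itself
full. To see this, let $z\in B'\setminus\{1\}$. The group
$B\cap B'\cap B_z$ has finite index in $B'$, and so contains some
$z'\ne1$. Then $B_z\le C(z')$, so the ratio $|B_z|/|B|$ has a standard
bound. The same then holds for $|C(z)|/|B'|$.

Next we pick out a canonical member of each commensurability class of full
subgroups. Take $B_0$ in the class with $\rho(B_0)$ maximal. If $B_1$ is
another such choice, then $B_0\cap B_1$ belongs to the class, and Lemma
\ref{sharp} gives
$$B_0^\sharp=(B_0\cap B_1)^\sharp=B_1^\sharp.$$
This toral group lies between $B_0$ and $C(z)$ for
$z\in B_0\setminus\{1\}$, so it also belongs to the class. Let
$\mathcal S$ be the set of the subgroups so obtained, one for each class.
It is invariant under conjugation, and by the above
\begin{equation}
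\begin{gathered}
\hbox{distinct members of $\mathcal S$ intersect trivially, and each
infinite}\\
\hbox{toral subgroup has a subgroup of finite index inside one of them.}
\end{gathered}\tag{3}
\end{equation}

We claim that
\begin{equation}
\begin{gathered}
|N(A):A|\hbox{ is finite for }A\in\mathcal S,\hbox{ and}\\
\hbox{$\mathcal S$ consists of finitely many conjugacy classes.}
\end{gathered}\tag{4}
\end{equation}
Given $A\in\mathcal S$, take $B$ as in (2). Then $A$ and $B$ are
commensurable. By hypothesis $N(A)$ has a toral subgroup $D$ of index at
most $m$. The group $A\cap B\cap D$ has finite index in $A$, and so
contains some $z\ne1$. As $D\le C(z)$, we get
$$|N(A)|\le m|D|\le m^3|B|,$$
which proves the first assertion.

If $B^g\cap B^h\ne1$, then $B^g$ and $B^h$ are commensurable, and so
$A^g=A^h$. Therefore the union of the conjugates of $B\setminus\{1\}$ has
size at least
$$|L:N(A)|\,(|B|-1)\ge|L|/2m^3.$$
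For the same reason, nonconjugate members of $\mathcal S$ give disjoint
unions. So there are at most $2m^3$ classes, and (4) holds.

For $A\in\mathcal S$ put
$$\Phi(A)=\{x\in N(A): C_A(x)\hbox{ is infinite}\}.$$
This set contains $Z$. As $A$ is abelian, $\Phi(A)$ is a union of cosets
of $A$. There are finitely many of these by (4), so $\Phi(A)$ is internal.
Let $\Sigma$ be the set of elements of $L\setminus Z$ with infinite
centralizer. Then
\begin{equation}
\hbox{$\Sigma$ is the disjoint union of the sets $\Phi(A)\setminus Z$, for
$A\in\mathcal S$.}\tag{5}
\end{equation}
These sets clearly lie in $\Sigma$. Conversely, let $x\in\Sigma$. By (1)
and (3), there is $A\in\mathcal S$ such that $C_A(x)$ has finite index in
$C(x)$. Then $A\cap A^x\ne1$, so $x\in N(A)$, and $x\in\Phi(A)$. If also
$x\in\Phi(A')$, then the infinite subgroup $C_{A'}(x)$ of $C(x)$ meets
$C_A(x)$ nontrivially, and $A'=A$. This proves (5).

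By (4) and (5), the set $\Sigma$ is internal. Hence so is
$L\setminus(Z\cup\Sigma)$. On the latter set $|C(x)|$ takes standard
values, and so has a standard bound $c$. Each conjugacy class in this set
has size at least $|L|/c$, so there are finitely many of them. Let
$c_1,\dots,c_q$ be the corresponding centralizer orders.

Let $A_1,\dots,A_r$ represent the conjugacy classes in $\mathcal S$. Put
$N_i=N(A_i)$ and $k_i=|\Phi(A_i)|/|A_i|$. Counting the elements of $L$, we
find
$$|L|=|Z|+\sum_{i=1}^r\frac{|L|}{|N_i|}\bigl(k_i|A_i|-|Z|\bigr)
+\sum_{j=1}^q\frac{|L|}{c_j},$$
or equivalently
$$|Z|\Bigl(\sum_{i=1}^r\frac1{|N_i|}-\frac1{|L|}\Bigr)
=\sum_{i=1}^r\frac{k_i}{|N_i:A_i|}+\sum_{j=1}^q\frac1{c_j}-1.$$
The left side is infinitesimal and the right side is a standard rational
number, so both vanish. Thus $\sum_i1/|N_i|=1/|L|$. Each term of this sum
is at least $1/|L|$, so $r=1$ and $N_1=L$. By (4) the group $L$ is
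virtually toral, a contradiction.
\end{proof}

\section{Finite subgroups}

It remains to assemble the induction.

\begin{named}{Theorem 4}
There is a function $J$ with the following property. Let $G$ be a
connected group of Morley rank at most $n$ and of $\pi^\perp$ type, and
$F$ a finite subgroup with $|F|_{\pi'}\le s$. Then $F$ has a normal
subgroup of index at most $J(n,s)$ which lies in a $\pi$-torus of $G$.
\end{named}

\begin{proof}
Put $J(0,s)=1$. Suppose that $J(n-1,s)$ has been defined, and put
$$m=s\,\omega(n)\,J(n-1,s),\qquad J_0=\max\{J(n-1,s),\,f(n,s,m)\}.$$

Assume first that $Z(G)=1$, and let $A$ be a nontrivial toral subgroup of
$F$. The index of $F\cap C\oo(A)$ in $N_F(A)$ divides both $|F|$ and
$|N(A):C\oo(A)|$. By Corollary \ref{index} it is at most $s\,\omega(n)$.
As $C\oo(A)$ has rank less than $n$, the group $F\cap C\oo(A)$ has a toral
subgroup of index at most $J(n-1,s)$. So the hypothesis of Theorem 3
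holds, and $F$ has a toral subgroup of index at most $J_0$.

In general, let $\bar G=G/Z(G)$. By Lemma \ref{center}, this group has
$\pi^\perp$ type, and either has smaller rank or is centerless. In both
cases the image $\bar F$ has a toral subgroup of index at most $J_0$. The
preimage of that subgroup in $F$ is central-by-abelian, hence nilpotent.
Its Hall $\pi$-subgroup has index at most $sJ_0$ in $F$, and is toral by
Lemma \ref{center}. Passing to the core in $F$, we may take
$J(n,s)=(sJ_0)!$.
\end{proof}

The bound passes to locally finite subgroups, as in Schur's theorem on
periodic linear groups.

\begin{corollary}
Let $G$ be a connected group of Morley rank at most $n$ and of $\pi^\perp$
type. Let $L$ be a locally finite subgroup such that $|F|_{\pi'}\le s$ for
all finite $F\le L$. Then $L$ has a toral normal subgroup of index at most
$J(n,s)$.
\end{corollary}

\begin{proof}
For finite $F\le L$, the toral normal subgroups of index at most $J(n,s)$
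in $F$ form a nonempty finite set. These sets form an inverse system under
intersection. A point of the inverse limit gives a normal subgroup $A$ of
$L$, of index at most $J(n,s)$, whose finite subgroups are toral.

By the chain condition on centralizers, $C(A)=C(A_0)$ for some finite
$A_0\le A$. A maximal $\pi$-torus containing $A_0$ then centralizes $A$,
and so contains $A$ by $(\dagger)$.
\end{proof}

Borovik and Cherlin \cite[Theorem 1]{BoC08} bound the rank of a definably
primitive permutation group of finite Morley rank by a function of the
rank of the set on which it acts. Combined with Theorem 4, this gives the
following.

\begin{corollary}
Let $G$ be a connected group of finite Morley rank and of $\pi^\perp$
type, acting faithfully, definably and definably primitively on a set of
rank $r$. Then each finite subgroup $F$ has an abelian normal subgroup
whose index is bounded in terms of $r$ and $|F|_{\pi'}$.
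\end{corollary}

The hypotheses of Theorem 4 are needed. Every finite group has rank $0$,
so connectedness cannot be dropped. The subgroups
$\mathrm{PSL}_2(\F_{p^k})$ of $\mathrm{PSL}_2(\bar\F_p)$ show that the
bound must depend on $s$. Nor can one deduce the theorem by embedding the
finite subgroups in a linear group of degree bounded in terms of $n$ and
$s$. Indeed, the pure group $(\Z/2^\infty\times\Z/3^\infty)^k$ is
connected of Morley rank one for every $k\ge1$, and its finite subgroups
require degree at least $k$ in every characteristic.

Our proof gives no explicit value for $J$. It also does not give the finer
conclusions of \cite{LP11}, namely a bound polynomial in $s$ and the
identification of the large composition factors as groups of Lie type.

\end{document}
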